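# Non-adaptive graph reconstruction at the exact threshold, in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An additive query to a hidden graph returns the number of edges inside a chosen vertex set. It has been open whether a graph can be reconstructed in polynomial time from an optimal number of non-adaptive queries. We show that it can, and we determine the leading constant. For $m=n^\theta$ edges, $0<\theta<2$, there is a sharp threshold at $2m\log(n^2/m)/\log m$ queries, attained by a randomised polynomial-time algorithm. We also obtain the optimal order of queries for every $m$, for rational weights, and for hypergraphs of fixed rank. The main tool is a two-dimensional version of the harmonically weighted spatial coupling of Hahn-Klimroth, van der Hofstad, Müller and Riddlesden.

## 1. Introduction

Let $G$ be a hidden graph or hypergraph on a known set $V$ of $n$ vertices, with at most $m$ edges. The *additive query* $Q(S)$ returns the number, or total weight, of the edges contained in $S\subseteq V$. An algorithm is *non-adaptive* if it chooses all its queries before seeing any answer.

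### Previous results

* **Non-adaptive, without efficient decoding.** Following Grebinski and Kucherov [GK], Choi and Kim [CK] showed that $O(m\log(n^2/m)/\log m)$ queries determine a graph. Bshouty and Mazzawi [BM] extended this to hypergraphs of fixed rank $d$. They use $O(m\log(n^d/m)/\log m)$ queries without weights and $O(m\log n/\log m)$ with weights. These orders match the counting lower bounds.
* **Efficient, but adaptive.** Mazzawi [M] attained the optimal order for unweighted graphs. Choi [C] did so for weighted graphs, with a randomised algorithm. For rank $d$, Erginbas, Kang, Polito and Ramchandran [EKPR] recently obtained $O(md\log n)$ adaptive queries under a no-cancellation assumption. This is a factor $\log m$ above their lower bound.
* **Efficient and non-adaptive.** Every entry of this column in [BM, Figure 1] is marked open, and Liao and Chakrabarty [LC] restate the question for graphs. For unweighted rank one, which is quantitative group testing, [HHMR] attain the optimal order when $m=n^\theta$; see also [SJ]. For graphs, generic sparse-recovery methods lose a logarithmic factor.

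### New results

**Theorem 1.** Fix $\theta\in(0,2)$ and $\varepsilon\in(0,1)$. Let $m=\lfloor n^\theta\rfloor$ and
$$M^*=\frac{2(2-\theta)}{\theta}\,m\sim\frac{2m\log(n^2/m)}{\log m}.$$

(a) A randomised non-adaptive polynomial-time algorithm with $(1+\varepsilon)M^*$ queries reconstructs any given graph with at most $m$ edges with probability $1-o(1)$.

(b) Every non-adaptive algorithm with at most $(1-\varepsilon)M^*$ queries reconstructs a uniformly random graph with $m$ edges with probability $o(1)$.

**Theorem 2.** Fix $d$, and let $2\le m\le n^d$. There is a randomised non-adaptive algorithm with $O(m\log n/\log m)$ queries for hypergraphs of rank at most $d$ with at most $m$ edges and arbitrary rational weights. With probability at least $0.9$, it reconstructs the hypergraph in time polynomial in $n$ and the bit length of the weights. Without weights, $O(m\log(2n^d/m)/\log m)$ queries suffice.

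Theorem 2 settles the whole open column of [BM] for randomised algorithms. To my knowledge, the constant in Theorem 1(a) was not known even with unlimited computation.

No distribution or degree bound is assumed on the input. As in [C], the guarantee holds for each fixed input. I do not obtain one efficiently decodable query set that works for all inputs simultaneously.

### Method

The idea of [HHMR] is to order the unknowns and let each test see a sliding window. The decoder proceeds in order, subtracts what it knows, and weights each test inversely to its unexplained mass. The weights form a harmonic series, which saves a logarithmic factor.

A graph query selects vertices, so it cannot sample edges independently. We therefore couple rows and columns separately, and obtain two harmonic sums that add up to about $\log m$. High degrees shorten one sum, but edges in dense regions take less information to locate. To reach the exact constant, we require thresholding to be only approximately correct. A tree of local algebraic checks removes its errors before they propagate.

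Section 3 carries this out. Section 4 uses Lindström's algebraic form of ordered cancellation, which handles the preprocessing for sparse graphs and underlies Theorem 2.

## 2. Tools

Logarithms are natural, and harmless roundings are omitted. "W.o.p." means with probability $1-n^{-\omega(1)}$, so polynomially many such events hold together. Steps and stages describe only the order of decoding. All queries are chosen in advance, with fresh randomness for each component.

We use three standard facts.

* **(Chernoff)** Let $X$ be a sum of independent variables in $[0,\tau]$, and fix $\gamma>0$. Then w.o.p. $|X-\mathbb EX|\le\gamma\,\mathbb EX+\tau\log^2n$.
* **(Bonami)** A polynomial $f$ of degree at most two in independent uniform signs satisfies $\|f\|_p\le(p-1)\|f\|_2$ for $p\ge2$ [O, Theorem 9.21].
* **(Reed–Solomon)** Let $\alpha_j$ be distinct nonzero elements of a finite field. An $s$-sparse vector $z$ can be computed in polynomial time from the sums $\sum_jz_j\alpha_j^i$, $1\le i\le2s$.

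A *rectangle query* to a matrix $A$ is $x^{\mathsf T}Ay$, with $x,y$ both 0/1 vectors. For an adjacency matrix,
$$\mathbf 1_X^{\mathsf T}A\mathbf 1_Y=Q(X\cup Y)+Q(X\cap Y)-Q(X\setminus Y)-Q(Y\setminus X).\tag{1}$$

**Lemma 3 (correction).** There are $O(s\log^2n)$ fixed rectangle queries from which $A\in\{0,\pm1\}^{n\times n}$ can be computed in polynomial time, given any estimate $\hat A\in\{0,\pm1\}^{n\times n}$ with at most $s$ wrong entries.

*Proof.* Take the least $r$ with $3^r>n^2$, and let $\omega$ generate $\mathbb F_{3^r}^*$. Index rows and columns from $0$. By Reed–Solomon decoding of $A-\hat A$ modulo 3, it suffices to know $\sum_{u,v}A_{uv}\omega^{iu}\omega^{inv}$ for $i\le2s$. Expand both powers in a basis over $\mathbb F_3$. A vector with entries in $\{0,1,2\}$ is a sum of two 0/1 vectors, so each $i$ costs $4r^2$ queries. ∎

## 3. Two-dimensional spatial coupling

**Proposition 4.** Fix $0<\varepsilon<1$ and $1/2\le\delta\le\beta\le1$ with $\delta<1$. Put $h=2\beta-1$. Let $n^{\Omega(1)}\le m\le n^2$ and $D=m^{\delta+o(1)}$.

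Suppose $A\in\{0,\pm1\}^{n\times n}$ has at most $m$ nonzero entries, with at most $D$ in each row and column. Suppose the decoder is given sets of at most $m^{\beta+o(1)}$ rows and at most $m^{\beta+o(1)}$ columns whose product contains all nonzero entries. Then $(2h+\varepsilon)m$ random non-adaptive rectangle queries, chosen without knowing these sets, recover $A$ in polynomial time with probability $1-O(1/n)$.

Call the positions in this product *candidates*. We choose a small constant $\gamma$ in terms of $\varepsilon$, and then a small constant $\eta$ in terms of $\varepsilon,\gamma,\delta$. Constants in $O(\gamma)$ are absolute in this section. Set
$$K=m^\eta,\qquad\Lambda=K^3,\qquad\ell=\frac m{\Lambda D},\qquad w=\gamma D,\qquad\alpha=h+\varepsilon/3 .$$

### 3.1 Cells

Assign the rows independently and uniformly to $\ell$ row blocks, and the columns to $D$ column blocks. *Cell* $(i,j)$ is the intersection of row block $i$ and column block $j$. Let $k_{ij}$ be its number of nonzero entries. Let $d_i(v)$ count the nonzero entries of column $v$ in row block $i$.

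Expose the row assignment first. By Chernoff, w.o.p. $\sum_vd_i(v)\le(1+2\gamma)\Lambda D$ for all $i$. Now expose the columns. By Chernoff, the following hold w.o.p. for every $i$, every $\tau\ge1$, and every interval $I$ of at most $L$ column blocks.

* **(P1)** The columns in $I$ with $d_i(v)\le\tau$ satisfy $\sum d_i(v)\le(1+4\gamma)\Lambda L+\tau\log^2n$.
* **(P2)** At most $2\Lambda L/\tau+\log^2n$ columns in $I$ have $d_i(v)>\tau$.
* **(P3)** Each row has at most $2\log^2n$ nonzero entries in each cell.
* **(P4)** Each cell has at most $m^{2\beta+o(1)}/(\ell D)=\Lambda m^{h+o(1)}$ candidates.

For (P4) we used $\ell,D\le m^{\beta+o(1)}$.

We estimate the loads $k_{ij}$ as in [AMS]. For independent random signs, $Z=\sum_{(u,v)\in\text{cell}}\xi_u\sigma_vA_{uv}$ costs four queries. It has $\mathbb EZ^2=k_{ij}$ and $\mathbb EZ^4\le81k_{ij}^2$. Take a median of $\log^2n$ averages, each of $O(\gamma^{-2})$ copies of $Z^2$. After rescaling and adding $K^2$, this gives w.o.p. numbers $\kappa_{ij}$ with
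$$(1+\gamma)k_{ij}+K^2\le\kappa_{ij}\le(1+2\gamma)k_{ij}+K^2.\tag{2}$$
The total cost is $O(\ell D\log^2n)=o(m)$.

Fix blocks and estimates satisfying (P1)–(P4) and (2). For small $\eta$, (P1) with $\tau=D$ gives
$$\kappa_{ij}\le D\log^3n,\qquad X_{ij}:=\log\frac m{\Lambda\kappa_{ij}}\ge\frac{1-\delta}2\log m.\tag{3}$$

### 3.2 The coupled queries

For each pair $(a,b)$ with $1\le a\le(1+\gamma)\ell$ and $1\le b\le D+w$, make $2\alpha K$ independent *batches*. Their *window* consists of the cells $(i,j)$ with $i\le a$ and $b-w<j\le b$.

Each batch independently chooses uniform signs $\xi_u$ for the rows and $\sigma_v$ for the columns. It also gives each **row** and each **column block** a uniform colour in $[K]$. For each of the $K^2$ colour pairs, it measures the sum of $\xi_u\sigma_vA_{uv}$ over the positions in the window with those colours.

These measurements cost only $(K+1)^2$ rectangle queries. Let $x^0$ be the indicator of $\{u:\xi_u=-1\}$. Obtain $x^c$ from it by flipping the rows of colour $c$ in the window. Then $x^c-x^0$ equals $\xi$ on those rows and vanishes elsewhere. Define $y^0,\dots,y^K$ likewise, and query every $(x^c)^{\mathsf T}Ay^{c'}$.

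The total cost is
$$(1+\gamma)^2\ell D\cdot2\alpha K(K+1)^2=(2h+2\varepsilon/3+O(\gamma))m.$$
By (P3), (2) and Chernoff, w.o.p. we also have:

* **(P5)** In every batch, cell $(i,j)$ has at most $\kappa_{ij}/K$ nonzero entries in rows of any one colour.

### 3.3 Local correction

In each row block, arrange the cells into a $K$-ary tree of intervals. A level-$r$ interval has $K^r$ consecutive cells, except that the last may be shorter. The tree has constant depth.

For each level-$r$ interval, ask the queries of Lemma 3 with $s=K^{r+1}$. This costs $O(\ell DK^2\log^2n)=o(m)$. The whole design therefore has at most $(2h+\varepsilon)m$ queries.

Call a level-$r$ interval *light* if its estimates $\kappa_{ij}$ sum to at most $\Lambda K^{r+2}$. Each root is light.

Initially all cells are *open*. The decoder processes the cells in lexicographic order and makes a tentative estimate of each. After processing the last cell of a light interval, it corrects that interval by Lemma 3 and declares its cells *closed*. This schedule depends only on the $\kappa_{ij}$, so it is independent of the batches.

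**Claim A.** When $(i,j)$ is processed, all earlier row blocks are closed, and only $(\log n)^{O(1)}$ earlier cells of row block $i$ are open.

*Proof.* The first statement holds because roots are light.

By (P1) and (2), a non-light interval of level $r$ contains a column with $d_i(v)>\Lambda K^{r+1}$. By (P2), each node therefore has at most $2+\log^2n$ non-light children.

If an earlier cell is open, every tree interval containing it is either non-light or contains $(i,j)$. Each node has at most $3+\log^2n$ such children, and the depth is constant. ∎

### 3.4 The score

Fix the current cell $(i,j)$, and write $\kappa=\kappa_{ij}$ and $X=X_{ij}$. Let $t$ range over the batches whose window contains it. Let $C_t$ be the set of open cells in that window whose column block has the same colour as block $j$. Define
$$N_t=\sum_{(i',j)\in C_t}\kappa_{i'j}+\frac1K\sum_{\substack{(i',j')\in C_t\\ j'\ne j}}\kappa_{i'j'},\qquad H=\sum_t\frac1{N_t}.$$

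For a candidate $e=(u,v)$ in the cell, let $E_t(e)$ be the set of nonzero positions in the cells of $C_t$ whose row has the colour of $u$. Write $s_t(u,v)=\xi_u\sigma_v$ for the signs of batch $t$. The score of $e$ is
$$T_e=\sum_t\frac{s_t(e)}{N_t}\sum_{f\in E_t(e)}A_f\,s_t(f).\tag{4}$$

If the closed cells are correct, the decoder obtains each inner sum by subtracting their contribution from one measurement. Its tentative estimate of $A_e$ is $\operatorname{sign}T_e$ if $|T_e|>(1-\gamma)H$, and zero otherwise. Non-candidates are set to zero. We analyse the scores as defined by (4), and justify the subtraction by induction at the end.

By (2), $N_t\ge K^2$ and $N_t\ge K|C_t|$. By (P5), at most $N_t/K$ elements of $E_t(e)$ lie in column block $j$. By (P3), at most $2|C_t|\log^2n$ lie in any one row. Together with (P5) for the whole set, this gives
$$|E_t(e)|\le N_t,\ \text{ with }o(N_t)\text{ elements in any one row or in column block }j.\tag{5}$$

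### 3.5 Two harmonic sums

**Claim B.** W.o.p. over the colours, $H\ge(2\alpha-O(\gamma))X$.

*Proof.* We bound the contributions of two families of batches.

*Near batches* have $a=i$ and $b=j+L-1$, where $\kappa\le L\le w$. Call a column block $j'$ exceptional if either

* $j'<j$ and $(i,j')$ is open, or
* $j<j'\le b$ and it contains a column with $d_i(v)>\Lambda L/\log^3n$.

By Claim A and (P2), there are only $(\log n)^{O(1)}$ exceptional blocks. With probability $1-o(1)$, none has the colour of $j$. Condition on this event.

By (P1) and (2), the estimates of the non-exceptional cells $(i,j')$ with $j<j'\le b$ sum to at most $(1+O(\gamma))\Lambda L$. Each belongs to $C_t$ with probability $1/K$. The conditional mean of $N_t$ is thus at most
$$\kappa+(1+O(\gamma))\Lambda L/K^2\le(1+O(\gamma))KL.$$
Jensen's inequality gives $\mathbb E[1/N_t]\ge(1-O(\gamma))/(KL)$. There are $2\alpha K$ batches for each $L$. Their contribution to $\mathbb EH$ is at least
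$$(2\alpha-O(\gamma))\log(w/\kappa)-O(1).$$
This bound also holds, trivially, if $\kappa>w$.

*Far batches* have $a=i+r-1$ with $2\le r\le\gamma\ell$, and $j\le b<j+w$. Their open cells lie in at most $r$ row blocks. By (3), and by (P1) with $\tau=D$,
$$\mathbb EN_t\le rD\log^3n+(1+O(\gamma))r\Lambda w/K^2\le(1+O(\gamma))rKw.$$
There are $2\alpha Kw$ batches for each $r$. By Jensen's inequality, they contribute at least
$$(2\alpha-O(\gamma))\log(\gamma\ell)-O(1).$$

The two logarithms sum to $X+2\log\gamma$, and $X\to\infty$ by (3). Finally, the terms $1/N_t$ are independent and at most $K^{-2}$, so Chernoff applies. ∎

Fix colours satisfying (P5) and Claim B for all cells. Only the signs remain random. Choose $\gamma$ small enough that
$$(1-\gamma)^2H/2\ge(h+\varepsilon/4)X.\tag{6}$$

### 3.6 Few errors in every cell

Scores share row and column signs, so we need a joint tail bound.

**Claim C.** Fix an integer $J$ and $\lambda\in(0,1)$. For any set $F$ of $J$ candidates in the cell,
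$$\mathbb P\big(|T_e-A_eH|\ge\lambda H\text{ for all }e\in F\big)\le2^J\exp\big(-(J\lambda^2-o(1))H/2\big).$$

*Proof.* Fix $c\in\{\pm1\}^F$. Then $\sum_ec_e(T_e-A_eH)=\sum_tW_t/N_t$, where
$$W_t=\sum_{e\in F}c_e\,s_t(e)\sum_{f\in E_t(e)\setminus\{e\}}A_f\,s_t(f).$$
The $W_t$ are independent and have mean zero.

A quadruple $(e,f,e',f')$ contributes to $\mathbb EW_t^2$ only if every row and column occurs in it an even number of times. In that case $e,e',f$ determine $f'$.

If $e=e'$, there are at most $N_t$ choices of $f$. If $e,e'$ lie in different rows, then $f$ must lie in one of those two rows. If they lie in different columns, the same holds for those columns. By (5), there are $o(N_t)$ choices whenever $e\ne e'$. Hence
$$\mathbb EW_t^2\le(J+o(1))N_t.$$

Applying Bonami's inequality to each inner sum gives $\|W_t\|_p\le Jp\sqrt{N_t}$. Since $p^p/p!\le3^p$ and $N_t\ge K^2$,
$$\mathbb E\exp\frac{\lambda W_t}{N_t}\le1+\frac{(J+o(1))\lambda^2}{2N_t}+\sum_{p\ge3}\Big(\frac{3J}{\sqrt{N_t}}\Big)^p\le\exp\frac{J\lambda^2+o(1)}{2N_t}.$$
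Multiply over $t$ and apply Markov's inequality to the event $\sum_tW_t/N_t\ge J\lambda H$. Then sum over $c$. ∎

An error at a zero candidate requires a deviation of at least $(1-\gamma)H$. By (P4), (6) and $h\le1$,
$$\#\{\text{candidates}\}\cdot\exp\big(-(1-o(1))(1-\gamma)^2H/2\big)\le\kappa\Lambda^2m^{o(1)}\exp(-\varepsilon X/4).$$
An error at a nonzero entry requires a deviation of at least $\gamma H$, and
$$k_{ij}\exp\big(-(1-o(1))\gamma^2H/2\big)\le\kappa\,m^{o(1)}\exp(-\gamma^2\varepsilon X/4).$$
By (3), we may choose $\eta$ so small that both right-hand sides are at most $\kappa K^{-6}$.

Let $Z$ count the errors of one of these two kinds in the cell. Claim C gives $\mathbb E\binom ZJ\le(2\kappa K^{-6})^J$. Since $\binom ZJ\ge(Z/J)^J$ for $Z\ge J$,
$$\mathbb P(Z\ge J+\kappa K^{-5})\le(2J/K)^J.$$
This is at most $n^{-3}$ for a large constant $J$. There are at most $n^2$ cells. So with probability $1-O(1/n)$, every cell has at most $2J+2\kappa_{ij}K^{-5}$ errors.

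On this event, a light interval of level $r$ has at most
$$2JK^r+2K^{-5}\Lambda K^{r+2}=(2J+2)K^r\le K^{r+1}$$
errors, which Lemma 3 corrects. By induction along the decoding order, all closed cells are correct and the decoder computes exactly (4). At the end all cells are closed. Every step takes polynomial time. This proves Proposition 4. ∎

### 3.7 From matrices to graphs

**Corollary 5.** Take parameters as in Proposition 4. Let $G$ have at most $m$ edges, weights $\pm1$, and maximum degree at most $D$. Suppose the decoder knows a set of at most $m^{\beta+o(1)}$ vertices containing all edges. Then $(2h+\varepsilon)m$ non-adaptive additive queries recover $G$ in polynomial time with probability $1-o(1)$.

*Proof.* Assign the vertices independently and uniformly to $P=\log^5n$ parts. The number of edges inside a given part, or between two given parts, has mean at most $2m/P^2$. The squared degrees sum to at most $2mD$. By the bounded-differences inequality, w.o.p. all these numbers are at most $m'=(2+\varepsilon/10)m/P^2$.

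Lemma 3, with $\hat A=0$, and (1) recover the edges inside all parts with $O(m\log^2n/P)=o(m)$ queries.

For $X$ and $Y$ inside two different parts, the rectangle value is $Q(X\cup Y)-Q(X)-Q(Y)$. The last two terms are now known, so it costs **one** query. Apply Proposition 4, with $\varepsilon/2$, to each pair of parts. The total is $\binom P2(2h+\varepsilon/2)m'+o(m)\le(2h+\varepsilon)m$. ∎

## 4. Coin weighing

A *weighing* of $z\in\mathbb Q^N$ returns the sum of a chosen set of coordinates, called coins. The next lemma is a form of Lindström's construction [L]. Bshouty [B] uses such constructions in adaptive algorithms.

**Lemma 6.** For $B=2^r$ there are $(1-o(1))B$ ordered *slots* and an integer $q=B^{1/2-o(1)}$ with the following property. Put each coin $j$ in a slot and give it a multiplier $w_j\in\{0,\dots,q\}$. Then $B$ fixed weighings reveal $\sum w_jz_j$ over each slot, once $z$ is known on the earlier slots.

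*Proof.* The slots are the sets $S\subseteq[r]$ with $|S|\ge r_0=\lceil r/2-r^{2/3}\rceil$, ordered by decreasing size. Put $q=2^{r_0-1}$. For a coin $j$ in slot $S$, choose a family $\mathcal F_j$ of $w_j$ even-size subsets of $S$. The weighing indexed by $U\subseteq[r]$ includes $j$ exactly when $U\cap S\in\mathcal F_j$. Call its answer $Y(U)$.

Consider $\sum_{U\subseteq S}(-1)^{|U|}Y(U)$. A coin in slot $S$ contributes $w_jz_j$. A coin in a slot $S'\not\supseteq S$ contributes zero, by toggling an element of $S\setminus S'$. The remaining coins are in earlier slots. ∎

Call these $B$ weighings a *layer*. We use several layers with the same slot assignment, and decode slot by slot. A multiplier larger than $q$ is split into base-$q$ digits, with one layer per digit.

**Lemma 7.** In each case below, random non-adaptive weighings recover $z$ in polynomial time, with failure probability $k^{-\omega(1)}$.

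(a) Let $z\in\mathbb Z_{\ge0}^N$, $\|z\|_1\le k$ and $k\le N\le k^{O(1)}$. For any fixed $\zeta>0$, it suffices to use $2k\log(N/k)/\log k+\zeta k$ weighings.

Moreover, suppose the coins are assigned independently and uniformly to $P\le(\log k)^{O(1)}$ parts. Apart from $o(k)$ preliminary weighings, each weighing can be kept inside one part. Each part is decoded from its own weighings and the preliminary ones.

(b) If $z\in\mathbb Q^N$ is $k$-sparse and $k\le N^{O(1)}$, then $O(k\log N/\log k)$ weighings suffice.

(c) If $z\in\{0,1\}^N$ is $k$-sparse and $N^{1/3}\le k\le N$, then $O(k\log(2N/k)/\log k)$ weighings suffice.

*Proof.* Here "w.o.p." and Chernoff are used with $k$ in place of $n$.

**(a)** Fix a small $\gamma$ and put $\eta=\gamma^2$. We first remove large entries by a count-min sketch [CM]. Split the coins randomly into $k^{1-\eta}$ classes and weigh each class. Repeat $\log^2k$ times. W.o.p. the least weight of a class containing $j$ lies in $[z_j,z_j+2k^\eta]$. Subtract the resulting nonnegative lower estimates. We may now assume that all entries are at most $2k^\eta$.

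Give each part its own copy of Lemma 6, with $PB=\Theta(k^{1-2\eta})$, and assign its coins to uniform slots. W.o.p. every slot has mass at most $s=(1+2\gamma)k/(PB)$ and at most $N_1=2N/(PB)$ coins.

Choose a prime $p=\Theta(k^\gamma)$, so that $p>s$. Take the least $a$ with $p^a>N_1$. Label the coins of a slot by distinct nonzero $\alpha_j\in\mathbb F_{p^a}$. By Newton's identities, the sums $\sum_jz_j\alpha_j^i$ for $i\le s$ determine $\prod_j(1-\alpha_jx)^{z_j}$, and hence $z$ on the slot.

In coordinates, these come from $sa$ integer sums, each smaller than $sp$. Writing multipliers in base $sp$, one layer carries
$$c=\lfloor\log q/\log(sp)\rfloor=(1-O(\gamma))/(2\gamma)$$
of them. Since $a\le1+\log N_1/\log p$, the number of weighings is
$$PB\lceil sa/c\rceil\le2k\log(N/k)/\log k+O(\gamma k).$$

**(b)** Take $B=\Theta(\sqrt k)$ and uniform slots. W.o.p. each slot is $s$-sparse, with $s=2k/B$. Choose a prime $p\in(N,2N]$ and use the multipliers $\Phi_{ij}=j^i\bmod p$ for $i\le2s$. Each $i$ needs $O(\log N/\log k)$ layers.

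For each slot we obtain $y=\Phi z$ over $\mathbb Q$, and decode by $p$-adic lifting [Di]. Rescale so that $y$ is integral. Any $2s$ columns of $\Phi$ are independent modulo $p$, so no denominator of $z$ is divisible by $p$. Reed–Solomon decoding gives $z\bmod p$. Subtract these digits, divide by $p$, and repeat.

Only support coordinates ever show a nonzero digit, and each does so within polynomially many steps. Stop when the original $y$ lies in the rational span of the columns seen so far, and solve for $z$.

**(c)** Put $\Delta=2N/k$. Take $B=\Theta(k/\log^4N)$ and uniform slots. W.o.p. each slot has at most $s=O(\log^4N)$ ones and $O(\Delta\log^4N)$ coins. Multipliers of size $N^{O(1)}$ cost $O(1)$ layers. It suffices to decode a slot with $O(\log^3N\log\Delta)$ layers.

If $\Delta\ge\log N$, use Reed–Solomon decoding modulo a prime $p=\Delta^{O(1)}$ exceeding the slot size. Pack $\lceil\log N/\log\Delta\rceil$ of its $2s$ sums into each multiplier, in base $sp$.

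If $\Delta<\log N$, put $t=\log N/\log\Delta$. Split the slots randomly into boxes, $k/t$ in all. Call a box regular if it has at most $4t$ ones and $4\Delta t$ coins. A regular box has only $N^{O(1)}$ possible contents. Random multipliers of size $N^{O(1)}$ give these contents distinct sums with probability at least $1/2$; we check this in advance and resample if necessary. Thus $O(s/t)$ layers decode all regular boxes by table lookup.

Any given $\log N$ boxes are all irregular with probability $\exp(-\Omega(t\log N))$. Indeed, half of them must violate the same bound, and Chernoff's inequality applies to their union. A slot has polylogarithmically many boxes, so w.o.p. fewer than $\log N$ are irregular. Each box has $O(\log^2N)$ coins w.o.p. The resulting $O(\log^3N)$ errors are corrected by Reed–Solomon decoding with $O(\log^3N)$ further layers. ∎

Part (a) also removes the factor $(1+\sqrt\theta)/(1-\sqrt\theta)$ from the group-testing bound of [HHMR].

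**Weighing many vectors at once.** We use Fourier hashing, as in [P]. Let $T$ be a tensor on $V_1\times\dots\times V_d$. A *product query* evaluates its multilinear form at 0/1 vectors.

Give each vertex a label $g(v)\in\mathbb F_2^\rho$. Put $R=2^\rho$ and $g(e)=\sum_ig(e_i)$. For a fixed mode $i$ and $u\in V_i$, define
$$z_b(u)=\sum_{e:\ e_i=u,\ g(e)=b}T(e).$$
With $\chi_t(v)=(-1)^{t\cdot g(v)}$, character orthogonality gives
$$\sum_{u\in S}z_b(u)=\frac1R\sum_t(-1)^{t\cdot b}\,T(\chi_t,\dots,\chi_t\mathbf 1_S,\dots,\chi_t).\tag{7}$$
So $2^dR$ product queries perform the same weighing on all $R$ vectors $z_b$.

## 5. Proof of Theorem 1

### Upper bound for $\theta>1$

Apply Corollary 5 with $D=n$ and $\delta=\beta=1/\theta$. Then $2h=2(2-\theta)/\theta$.

### Upper bound for $\theta\le1$

Fix a small $\zeta<1/10$. We find the degrees, remove the edges at high-degree vertices, and then apply Corollary 5.

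**Stage 1: degrees.** A weighing of the degree vector is
$$\sum_{v\in S}\deg v=Q(V)-Q(V\setminus S)+Q(S).\tag{8}$$
For the sharp constant we must avoid paying for $Q(S)$.

Assign the vertices randomly to $P=\log^5n$ parts. With probability $1-o(1)$, at most $m\log n/P$ edges lie inside parts, and each part has at most $3m/P$ non-isolated vertices. Call a part good if it spans at most $m/(P\log^3n)$ edges. At most $\log^4n$ parts are not good.

Applying Lemma 3 and (1) to each part recovers the edges inside all good parts with $o(m)$ queries. A weighing inside a good part then costs one query, by (8).

Run Lemma 7(a) with $k=2m$ and $N=\max(n,2m)$, treating every part as good. The output is correct on the good parts. On any part where decoding fails or returns more than $3m/P$ nonzero degrees, output zero.

At most $6m/\log n$ coordinates are now wrong. Apply Lemma 7(b) to the difference, using (8) in full. This corrects them with $o(m)$ queries. The cost of the stage is
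$$\big(4(1-\theta)/\theta+O(\zeta)\big)m.$$
We now know the set $W$ of non-isolated vertices and the set $U$ of vertices of degree greater than $m^{1-\zeta}$. They satisfy $|W|\le2m$ and $|U|\le2m^\zeta$.

**Stage 2: high degrees.** Choose independent uniform maps $g:V\to\mathbb F_2^\rho$ and $\pi:V\to[m]$, with $R=2^\rho=\Theta(m^{3\zeta})$. Let $\tilde z_b(x)$ count the ordered edges $(u,v)$ with $\pi(u)=x$ and $g(u)+g(v)=b$.

The labels of distinct unordered edges are pairwise independent. By Chebyshev's inequality, all $\|\tilde z_b\|_1$ are at most $k=4m/R$, except with probability at most $R^2/m=o(1)$.

Lemma 7(a), with $N=m$, recovers each $\tilde z_b$ from $O(\zeta k)$ weighings. By (7), applied to preimages under $\pi$, and by (1), all of them together cost $O(\zeta m)$ queries.

Let $\hat G$ consist of the pairs $\{u,v\}$ with $u\in W$, $v\in U$, $u\ne v$ and $\tilde z_{g(u)+g(v)}(\pi(u))>0$. It contains every edge of $G$ that meets $U$.

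A non-edge $(u,v)$ passes this test only if it collides with an ordered edge under both maps. This has probability at most $(\deg u+2)/R$. The expected number of false edges is therefore at most $6m|U|/R=O(m^{1-2\zeta})$. With probability $1-o(1)$ there are at most $m^{1-\zeta}$.

**Stage 3: coupling.** The signed graph $G-\hat G$ is supported on $W$. It has at most $(1+o(1))m$ edges and maximum degree at most $2m^{1-\zeta}$. The decoder converts answers for $G$ into answers for $G-\hat G$ by subtraction. Corollary 5, with $\beta=1$ and $\delta=1-\zeta$, recovers it with $(2+O(\zeta))m$ queries.

The total is $\big(4(1-\theta)/\theta+2+O(\zeta)\big)m=M^*+O(\zeta m)$. Taking $\zeta$ small proves (a).

### Lower bound

This is the classical variance argument for coin weighing; compare [Dj]. Fix the algorithm's randomness, and pad its queries to $M=\lfloor(1-\varepsilon)M^*\rfloor$.

For a uniform graph with $m$ edges, each answer is hypergeometric with variance at most $m$. By Markov's inequality, with probability at least $1-1/\log n$ the answer vector is within distance $\sqrt{Mm\log n}$ of its mean. Comparing volumes shows that this ball contains at most $(O(m\log n))^{M/2}=m^{(1/2+o(1))M}$ integer points.

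The decoder is correct on at most one graph per answer vector. The number of graphs is at least $\big(\binom n2/m\big)^m=m^{(1/2-o(1))M^*}$. Hence the success probability is $o(1)$. ∎

## 6. Proof of Theorem 2

Constants in this section depend on $d$.

**Lemma 8.** Let $V_1,\dots,V_d\subseteq V$ be disjoint, and let $T$ be a rational tensor on their product with at most $m$ nonzero entries. Then $O(m\log n/\log m)$ random non-adaptive product queries recover $T$ in polynomial time with probability at least $0.9$. If $T$ is 0/1, then $O(m\log(2n^d/m)/\log m)$ suffice.

*Proof.* We may assume that $m$ exceeds a large constant. Put $\eta=1/(5d)$, $R=2^\rho=\Theta(m^{1-\eta})$ and $\mu=m/R$. Choose independent uniform labels $g(v)$.

*Step 1: learn the vectors $z_b$.* Let $Z$ count the nonzero positions with label $b$. We bound $Z$ by counting independent tuples, a device from linear hashing [ADMPT].

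View positions as vectors in $\mathbb F_2^V$, and put $r=\lfloor\log_2\mu\rfloor$. If $Z\ge\mu$, these positions contain at least $(Z-\mu)^r$ ordered linearly independent $r$-tuples. The expected number of such tuples is at most $m^rR^{-r}=\mu^r$. Hence $\mathbb P(Z\ge(C+1)\mu)\le C^{-r}\le m^{-2}$ for a large constant $C$.

So all $z_b$ are $O(\mu)$-sparse with probability $1-o(1)$. Lemma 7(b) and (7) recover them, in every mode, with $O(m\log n/\log m)$ queries. Repeat with fresh labels a sufficiently large constant number of times.

*Step 2: find the non-isolated vertices.* Suppose $u$ is non-isolated, but $z_b(u)=0$ for all $b$. Then the nonzero multilinear form of the slice at $u$ vanishes at every $\chi_t$. The $\rho$ basis vectors $t$ give independent uniform sign vectors. At each, the form is nonzero with probability at least $2^{-d}$.

One repetition therefore misses $u$ with probability $m^{-\Omega(1)}$. With probability $1-o(1)$, the repetitions together reveal the set $W$ of non-isolated vertices. It has size at most $dm$.

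*Step 3: list the support.* Call $u$ light if it lies in at most $m^{1-2\eta}$ nonzero positions, and heavy otherwise. Let $L_u$ consist of the positions $e\ni u$, with all vertices in $W$, for which $z_{g(e)}(u)\ne0$ in a majority of repetitions.

If $u$ is light, then $z_{g(e)}(u)=T(e)$ in each repetition, except with probability $O(m^{-\eta})$. There are only $O(m^d)$ pairs $(u,e)$. So with probability $1-o(1)$, every light $u$ has $L_u$ equal to its set of nonzero positions.

Let $L$ be the union of all lists $L_u$ of size at most $m^{1-2\eta}$. Each mode has at most $m^{2\eta}$ heavy vertices, so $|L|\le2dm$. The only nonzero positions that $L$ can miss have all their vertices heavy. There are at most $m^{2\eta d}=m^{2/5}$ of these.

Consequently, every heavy vertex occurs in at least $m^{1-2\eta}/2$ positions of $L$. Only $O(m^{2\eta})$ vertices occur that often. Add all positions formed from them. This gives a list of size $O(m)$ containing the support.

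*Step 4: solve.* Ask $O(m)$ uniformly random product queries. While the linear system on the list has a nonzero kernel, each new query increases its rank with probability at least $2^{-d}$. So with probability $1-o(1)$ it reaches full column rank, and Gaussian elimination gives $T$.

*The 0/1 case.* The two bounds have the same order unless $m\ge n^{d-1/2}$. In that range, label $V_2,\dots,V_d$ injectively in complementary subspaces, with $R=\Theta(n^{d-1})$. Label $V_1$ uniformly at random.

In mode 1, each $z_b$ is then a 0/1 vector with independent coordinates. W.o.p. it has at most $k=\min(n,2m/R)$ ones. Lemma 7(c) and (7) give the claimed bound. ∎

We now reduce hypergraphs to tensors. Assign the vertices uniformly to $V_1,\dots,V_d$. For $X_i\subseteq V_i$, the sum
$$\sum_{I\subseteq[d]}(-1)^{d-|I|}Q\Big(\bigcup_{i\in I}X_i\Big)$$
is a product query to the tensor of edges with exactly one vertex in each class. Put $c=d!/(2d^d)$. The expected fraction of size-$d$ edges in this tensor is $2c$. The fraction is therefore at least $c$ with probability at least $c$.

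Use phases $i=0,1,\dots$ while $m_i=(1-c)^im\ge1$. Phase $i$ starts with at most $m_i$ unknown edges of size $d$. It tries $O(i+1)$ fresh partitions. For each, it runs Lemma 8 independently $O(i+1)$ times with bound $m_i$, and takes the majority output. The decoder subtracts the recovered edges from all later answers.

With suitable constants, phase $i$ makes no error and leaves at most $m_{i+1}$ such edges, except with probability $2^{-i}/(100d)$. Its queries depend only on $m_i$ and fresh randomness, so they are non-adaptive.

Let $\psi(m)$ denote either query bound. One run in phase $i$ costs $O((i+1)^2(1-c)^i\psi(m))$. The total is
$$O\Big(\psi(m)\sum_{i\ge0}(i+1)^4(1-c)^i\Big)=O(\psi(m)).$$
This finds all edges of size $d$. Subtract them and repeat for sizes $d-1,\dots,1$. The total failure probability is below $0.1$. ∎
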